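\documentclass[a4paper]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs,xspace,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{eth-env}{Exponential Time Hypothesis}

\newcommand{\tok}{\textsc{Token Swapping}\xspace}
\newcommand{\msi}{\textsc{Multicolored Subgraph Isomorphism}\xspace}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\fst}{first}

\title{A Short Proof of the Parameterized Hardness\\ of Token Swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \tok, every vertex of a graph carries a token, and the task is to bring all tokens to prescribed destinations with at most $k$ exchanges along edges. Bonnet, Miltzow, and Rz\k{a}\.zewski proved that the problem is $W[1]$-hard parameterized by $k$, and that an algorithm running in time $f(k)(n+m)^{o(k/\log k)}$ would refute the ETH.

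We give a short proof of this theorem. The reduction starts from \msi, as the original one does, but it keeps the host graph as it is and needs no selection gadget. It adds two vertices for each edge of the pattern and one vertex for connectivity. Its soundness is the equality case of a single count. The resulting graphs have diameter at most $4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A reconfiguration problem asks how many elementary steps are needed to turn one arrangement of objects into another. A basic example is sorting a permutation when only certain pairs of positions may be exchanged. If the allowed pairs are the edges of a graph, we obtain \tok, introduced in this generality by Yamanaka \emph{et al.}~\cite{Yamanaka}.

An instance consists of an integer $k$ and a connected graph with one token on each vertex. Every token has a \emph{destination} vertex, and different tokens have different destinations. A \emph{swap} exchanges the tokens on the two ends of an edge. A \emph{solution} is a sequence of swaps after which every token is on its destination. The question is whether there is a solution of length at most $k$.

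Miltzow \emph{et al.}~\cite{Miltzow} showed that the problem is NP-complete and can be solved in time $n^{O(k)}$. It remains NP-complete on bipartite graphs of maximum degree $3$, by Kawahara, Saitoh, and Yoshinaka~\cite{KSY}, and on trees, by Aichholzer \emph{et al.}~\cite{Trees}. Hiken and Wein~\cite{HW} proved that it is NP-hard to approximate within any factor below $14/13$. The parameterized complexity was determined by Bonnet, Miltzow, and Rz\k{a}\.zewski~\cite{BMR}. In Section~\ref{sec:param} we give a new proof of their main theorem.

\begin{restatable}[Parameterized Hardness~\cite{BMR}]{theorem}{paraHard}\label{thm:main}
Parameterized by the number $k$ of allowed swaps, \tok is $W[1]$-hard. Unless the ETH fails, there is no computable function $f$ for which it can be solved in time $f(k)(n+m)^{o(k/\log k)}$ on graphs with $n$ vertices and $m$ edges.
\end{restatable}

Our instances have diameter at most $4$ and fewer than $k$ misplaced tokens. Hence the proof also covers the combined parameter considered in~\cite{BMR}, which is the sum of $k$, the diameter, and the number of misplaced tokens.

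The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It reduces from \msi with a cubic pattern, and replaces each color class of the host graph by a \emph{linker gadget}. This gadget has a private path for each vertex of the class, and two further groups of vertices holding two kinds of misplaced tokens. The analysis classifies swaps by their effect on distances, shows that one kind of token never leaves its gadget, and deduces that only one private path is used in each gadget.

We show that the gadget can be dispensed with. A cyclic shift of the tokens on $d$ leaves of a star takes $d+1$ swaps, and the token of the center moves only twice, whatever the value of $d$. We choose the destinations so that a single host vertex can serve all the pattern edges of its class in this way. Using a second vertex of the class would cost two more moves, and the budget has no room for them. Table~\ref{tab:compare} compares the two reductions. Both rely on the same known hardness results for the starting problem, and we use no lemma of~\cite{BMR}.

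\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & Reduction of~\cite{BMR} & This paper\\
\midrule
pattern & cubic & arbitrary\\
a host vertex becomes & a path on three vertices & itself\\
kinds of misplaced tokens & two & one\\
swaps, for a cubic pattern on $p$ vertices & $16.5p$ & $5.5p$\\
soundness & swap types, three claims & one count\\
\bottomrule
\end{tabular}
\caption{The two reductions from \msi.}
\label{tab:compare}
\end{table}

Several ingredients come from earlier work. The starting problem, and the plan of forcing one choice per class by a tight budget, are from~\cite{BMR}. The routine on a star is classical (see Pak~\cite{Pak}), and cyclic destinations served through a common neighbor also appear in the bounded-treewidth reduction of~\cite{BMR}. Charging two moves to each disturbed well-placed token, and then examining the equality case, is the method of Kawahara, Saitoh, and Yoshinaka~\cite[Section~2.1]{KSY}. Hiken and Wein~\cite{HW} use one misplaced token for each end of each constraint, as we do, but they represent the choices by long paths. Our contribution is to shift the destinations of these tokens cyclically, which makes the paths unnecessary.

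Section~\ref{sec:conclusion} closes the paper with two questions.

\section{Preliminaries}\label{sec:prelim}

We write $[p]=\{1,\dots,p\}$. A token is \emph{well placed} if it starts on its destination, and \emph{misplaced} otherwise. A swap \emph{moves} each of its two tokens once and \emph{uses} both ends of its edge.

\begin{observation}\label{obs:moves}
In a solution of length $\ell$, the tokens make $2\ell$ moves in total. If the solution uses the starting vertex of a well-placed token, then this token makes at least two moves.
\end{observation}

\begin{proof}
Every swap accounts for two moves. The first swap using the vertex takes the well-placed token away, and a later swap has to bring it back.
\end{proof}

We take the hypothesis of Impagliazzo and Paturi~\cite{IP} in the same form as~\cite{BMR}.

\begin{eth-env}[ETH]
Satisfiability of $3$-CNF formulas with $N$ variables and $M$ clauses cannot be decided in time $2^{o(N+M)}$.
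\end{eth-env}

Two recent preprints claim to refute the ETH; see~\cite[Section~2.5]{Gaspers} for references. If they are correct, the second part of Theorem~\ref{thm:main} holds vacuously. We make no use of these claims. The reduction below is unconditional, and the ETH enters only in the last paragraph of the proof.

\section{Lower bounds for parameterized Token Swapping}\label{sec:param}

An instance of \msi consists of a \emph{pattern} graph $P$ with vertex set $[p]$ and $q$ edges, and a \emph{host} graph $H$ whose vertex set is partitioned into nonempty classes $V_1,\dots,V_p$. The question is whether one can choose $v_i\in V_i$ for all $i\in[p]$ so that $v_iv_j\in E(H)$ whenever $ij\in E(P)$. An isolated vertex of $P$ can be deleted together with its class, so we assume that there is none. In particular, $p\le 2q$.

We need two standard facts. The special case $P=K_p$, known as \textsc{Multicolored Clique}, is $W[1]$-hard parameterized by $p$~\cite{FHRV}. The second fact is due to Marx; see also~\cite[Theorem~1.4]{KMPS}, where it is stated in the language of binary constraint satisfaction.

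\begin{theorem}[Marx~\cite{Marx}]\label{thm:marx}
If \msi can be solved in time $g(q)\,|V(H)|^{o(q/\log q)}$ for some computable function $g$, where $q=|E(P)|$, then the ETH fails.
\end{theorem}

\paraHard*

\begin{proof}
Let $(H,P)$ be an instance of \msi.

\paragraph{Construction.}
Fix an arbitrary linear order on $E(P)$. For $i\in[p]$, let $\fst_i$ be the first edge incident to $i$. For an edge $e$ incident to $i$, let $\nxt_i(e)$ be the next edge incident to $i$, or $\fst_i$ if $e$ is the last one.

The graph $G$ is obtained from $H$ as follows (see Figure~\ref{fig:construction}). For every $e\in E(P)$ and each end $i$ of $e$, add a \emph{terminal} $a(i,e)$ whose neighborhood is exactly $V_i$. Add also a vertex $z$ whose neighborhood is $V(H)$. Its only purpose is to make $G$ connected, with diameter at most $4$.

Let $t(i,e)$ be the token that starts on $a(i,e)$. For every edge $e=ij$ of $P$, the destinations are
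\[
t(i,e)\longmapsto a(j,\nxt_j(e)),\qquad t(j,e)\longmapsto a(i,\nxt_i(e)).
\]
All other tokens are well placed. Each $\nxt_i$ permutes the edges incident to $i$, so every terminal is the destination of exactly one token. The number of allowed swaps is
\[
k:=3q+p.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=0.8,
 host/.style={circle,draw,fill=black,inner sep=1.6pt},
 term/.style={draw,fill=white,inner sep=2.8pt}]
\draw[rounded corners,fill=gray!12] (1.6,-0.6) rectangle (2.4,-3.4);
\draw[rounded corners,fill=gray!12] (4.1,-0.6) rectangle (4.9,-3.4);
\node at (2,-0.2) {$V_i$};
\node at (4.5,-0.2) {$V_j$};
\foreach \x in {1,2,3}{
 \node[term] (a\x) at (0,-\x) {};
 \node[host] (u\x) at (2,-\x) {};
 \node[host] (w\x) at (4.5,-\x) {};
 \node[term] (b\x) at (6.5,-\x) {};
}
\foreach \x in {1,2,3}{\foreach \y in {1,2,3}{
 \draw[gray] (a\x)--(u\y); \draw[gray] (b\x)--(w\y);
}}
\draw[gray] (u1)--(w1); \draw[gray] (u3)--(w2); \draw[gray] (u3)--(w3);
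\draw[very thick,->] (a1)--(u2);
\draw[very thick,->] (u2)--(w2);
\draw[very thick,->] (w2)--(b3);
\node[left] at (-0.15,-1) {$a(i,e)$};
\node[left] at (-0.15,-2) {$a(i,\nxt_i(e))$};
\node[right] at (6.65,-2) {$a(j,e)$};
\node[right] at (6.65,-3) {$a(j,\nxt_j(e))$};
\end{tikzpicture}
\caption{Two classes and their terminals (squares), for a pattern edge $e=ij$. The arrows show a route for $t(i,e)$. The vertex $z$ is not drawn.}
\label{fig:construction}
\end{figure}

\paragraph{Correctness.}
We show that $(H,P)$ is a \textsc{Yes}-instance if and only if there is a solution of length at most $k$.

$(\Rightarrow)$ Let $v_1,\dots,v_p$ be a valid choice of host vertices. For each edge $e=ij$ of $P$, in the fixed order, perform a \emph{round} of three swaps, along the edges
\[
v_i\,a(i,e),\qquad v_j\,a(j,e),\qquad v_iv_j .
\]
After all the rounds, swap along $v_i\,a(i,\fst_i)$ for each $i\in[p]$. This makes $3q+p=k$ swaps.

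Fix $i$, and let $e_1=ij_1,\dots,e_d=ij_d$ be its incident edges in order. The vertex $v_i$ exchanges tokens successively with
\[
a(i,e_1),\ v_{j_1},\ a(i,e_2),\ v_{j_2},\ \dots,\ a(i,e_d),\ v_{j_d},\ a(i,e_1),
\]
and no other swap uses a terminal $a(i,\cdot)$. So the token starting on $v_i$ goes to $a(i,e_1)$, waits there, and comes back in the last swap of this list. The round of an edge $e=ij$ is the first to use $a(j,e)$, and therefore it brings $t(j,e)$ to $v_i$. The next swap in the list puts this token on its destination $a(i,\nxt_i(e))$, which is not used again. As $i$ was arbitrary, this accounts for every token that moves and for every misplaced token. Thus the sequence is a solution.

$(\Leftarrow)$ Consider a solution of length at most $k$. For $e=ij$, the start and the destination of $t(i,e)$ are nonadjacent, and their neighborhoods $V_i$ and $V_j$ are disjoint. Hence each of the $2q$ tokens starting on a terminal makes at least three moves.

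Let $U$ be the set of vertices of $H$ used by the solution. The first move of $t(i,e)$ is into $V_i$, so $U$ meets every class, and $|U|\ge p$. By Observation~\ref{obs:moves},
\[
6q+2p\;=\;2k\;\ge\;\text{total number of moves}\;\ge\;3\cdot 2q+2|U|\;\ge\;6q+2p .
\]
Equality holds throughout. So $U$ contains exactly one vertex $v_i$ of each class $V_i$, and each token $t(i,e)$ makes exactly three moves. For $e=ij$, the first move of $t(i,e)$ ends in $V_i\cap U=\{v_i\}$, and its third move starts in $V_j\cap U=\{v_j\}$. Its second move therefore shows that $v_iv_j\in E(H)$. Hence $v_1,\dots,v_p$ is a valid choice.

\paragraph{Running time.}
The graph $G$ has $n=|V(H)|+2q+1$ vertices and is built in polynomial time. For $P=K_p$ we have $k=3\binom p2+p$. This is a parameterized reduction from \textsc{Multicolored Clique}, which proves $W[1]$-hardness.

For a general pattern we have $3q\le k\le 5q$. Moreover, $q\le |V(H)|^2$ gives $n+m=|V(H)|^{O(1)}$. An algorithm for \tok running in time $f(k)(n+m)^{o(k/\log k)}$, with $f$ computable, would thus solve \msi in time $g(q)\,|V(H)|^{o(q/\log q)}$, with $g$ computable. By Theorem~\ref{thm:marx}, the ETH would fail.
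\end{proof}

\section{Conclusion}\label{sec:conclusion}

The reduction accepts every pattern and allows at most five swaps per pattern edge. So any lower bound on the exponent for \msi in terms of $|E(P)|$ passes to \tok up to constant factors, whichever hypothesis it rests on.

Our argument needs the misplaced tokens to travel three steps, because the middle step is the one that tests an edge of the host graph. Does \tok remain $W[1]$-hard when every token starts within distance $2$ of its destination? Does it remain so even on graphs of diameter $2$?

\begin{thebibliography}{99}

\bibitem{Trees}
O.~Aichholzer, E.~D. Demaine, M.~Korman, A.~Lubiw, J.~Lynch, Z.~Mas\'arov\'a, M.~Rudoy, V.~Vassilevska Williams, and N.~Wein.
Hardness of token swapping on trees.
In \emph{ESA 2022}, LIPIcs 244, 3:1--3:15, 2022.

\bibitem{BMR}
\'E.~Bonnet, T.~Miltzow, and P.~Rz\k{a}\.zewski.
Complexity of token swapping and its variants.
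\emph{Algorithmica}, 80(9):2656--2682, 2018. arXiv:1607.07676.

\bibitem{FHRV}
M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette.
On the parameterized complexity of multiple-interval graph problems.
\emph{Theoretical Computer Science}, 410(1):53--61, 2009.

\bibitem{Gaspers}
S.~Gaspers.
Monotone local search with sample-dependent running times.
arXiv:2611.01774, 2026.

\bibitem{HW}
S.~Hiken and N.~Wein.
Improved hardness-of-approximation for token-swapping.
In \emph{ESA 2025}, LIPIcs 351, article 57, 2025. arXiv:2410.19638.

\bibitem{IP}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{Journal of Computer and System Sciences}, 62(2):367--375, 2001.

\bibitem{KMPS}
Karthik C.~S., D.~Marx, M.~Pilipczuk, and U.~Souza.
Conditional lower bounds for sparse parameterized 2-CSP: A streamlined proof.
In \emph{SOSA 2024}. arXiv:2311.05913.

\bibitem{KSY}
J.~Kawahara, T.~Saitoh, and R.~Yoshinaka.
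The time complexity of permutation routing via matching, token swapping and a variant.
\emph{Journal of Graph Algorithms and Applications}, 23(1):29--70, 2019. arXiv:1612.02948.

\bibitem{Marx}
D.~Marx.
Can you beat treewidth?
\emph{Theory of Computing}, 6:85--112, 2010.

\bibitem{Miltzow}
T.~Miltzow, L.~Narins, Y.~Okamoto, G.~Rote, A.~Thomas, and T.~Uno.
Approximation and hardness of token swapping.
In \emph{ESA 2016}, LIPIcs 57, article 66, 2016. arXiv:1602.05150.

\bibitem{Pak}
I.~Pak.
Reduced decompositions of permutations in terms of star transpositions, generalized Catalan numbers and $k$-ary trees.
\emph{Discrete Mathematics}, 204:329--335, 1999.

\bibitem{Yamanaka}
K.~Yamanaka, E.~D. Demaine, T.~Ito, J.~Kawahara, M.~Kiyomi, Y.~Okamoto, T.~Saitoh, A.~Suzuki, K.~Uchizawa, and T.~Uno.
Swapping labeled tokens on graphs.
\emph{Theoretical Computer Science}, 586:81--94, 2015.

\end{thebibliography}

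\end{document}
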